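# Constant spin current from Bloch oscillations of spin-orbit-coupled atoms in an accelerated optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a one-dimensional optical lattice holding spin-orbit-coupled atoms is accelerated, broken Galilean invariance sweeps two Wannier-Stark ladders through each other. Earlier numerical work on this model found out-of-phase Bloch oscillations and, for a static tilt, only an oscillating spin current. We treat the sweep at arbitrary force, hopping and Raman coupling. We derive the late-time phase lag and show that atoms which keep their spin move along the ladder in one direction only. We then show that shaking the lattice with zero mean force drives a constant pure spin current in an unpolarized, incoherent gas. For long strokes the current equals a positive weighted area, so no choice of force, hopping, Raman coupling or spin phase reverses it. There is a sharp threshold in the sweep rate, below which the current stays finite as the force tends to zero.

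## I. INTRODUCTION

A constant force does not carry a particle through a perfect lattice. The particle performs Bloch oscillations [1], and its stationary states form a Wannier-Stark ladder (WSL). With cold atoms the force is often produced by accelerating the lattice [2], which by Galilean invariance is equivalent to tilting it.

Raman lasers can couple the spin of an atom to its motion [3], also inside an optical lattice [4]. This spin-orbit (SO) coupling singles out a rest frame, so the equivalence fails: atoms carried by the lattice see a Doppler shift of the Raman resonance. Without a lattice, acceleration drives an ordinary Landau-Zener (LZ) transition [5].

One may then ask whether Bloch oscillations can transport spin. Larson *et al.* found an oscillating transverse spin current in two dimensions [6]. Kartashov *et al.* showed that the one-dimensional spectrum consists of two ladders [7]. Ji *et al.* analyzed the dynamics in terms of these ladders [8]. They observed numerically that the spin components oscillate out of phase in an accelerated lattice, and that the spin current in a static tilt collapses and revives. They noted that a constant current would need further driving. Directed transport in related systems has been obtained from time-dependent or sliding SO coupling [9], dissipation [10], and tuned fast drives or kicks [11]. It also occurs in coherent spin ratchets, whose direction changes with the Fermi energy and the SO strength [12].

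Here we show that the model of Ref. [8] supports a constant pure spin current with a protected direction. The SO strength is fixed, there is no dissipation, and the gas need not be polarized or coherent. The main results are the area formula (19) and the threshold (21). One ingredient is known for finitely many levels: the Brundobler-Elser formula and the no-go rule of multistate LZ theory [13,14]. We prove the version needed for two infinite ladders, using the time-shift and analytic-continuation ideas of Refs. [14,15]. To our knowledge, the consequence for transport is new.

Section II sets up the model and its scattering matrix. Section III treats the Bloch oscillation dynamics, and Sec. IV the spin current. Section V discusses the limitations and concludes.

## II. MODEL

We use the single-particle tight-binding model of Ref. [8]. The lattice has period $d=\pi/k_l$ and hopping $J/2$, and is displaced by $z_0(t)$. The SO strength is $\alpha=\hbar k_R/m$, and $\gamma=k_R/k_l$. In the frame of the lattice,

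$$
H=-J\cos(qd+\pi\gamma\sigma_z)-Fz+\Big(\frac{\hbar\delta}{2}+m\alpha\dot z_0\Big)\sigma_z+\frac{\hbar\Omega}{2}\sigma_x . \tag{1}
$$

Here $q$ is the quasimomentum, $F=-m\ddot z_0$, and $m\alpha\dot z_0$ is the Doppler term. We take $\dot z_0=-Ft/m$ with $F,\alpha,\Omega>0$, and allow a linear chirp $\delta=\dot\delta t$. With $\omega_B=Fd/\hbar=2\pi/T_B$ and $\tau=\omega_Bt$, define

$$
\beta=\frac{\alpha F-\hbar\dot\delta/2}{\hbar\omega_B^2},\quad
\lambda=\frac{J\sin\pi\gamma}{Fd},\quad
g=\frac{\Omega}{2\omega_B},\quad
\varepsilon=\frac{\lambda}{\beta},\quad
\kappa=\frac{\pi g^2}{2\beta}. \tag{2}
$$

We assume that the sweep rate $\beta$ is positive, as it is without a chirp. The *weak-force limit* means $F\to0$ with $J$, $\gamma$, $\Omega^2/F$ and $\dot\delta/F$ fixed. In this limit $\beta\to\infty$ at fixed $\varepsilon$ and $\kappa$.

Put $\phi(k,\tau)=\sum_j\psi_j(\tau)e^{-ij(k+\tau)}$, where $\psi_j$ is the spinor on site $j$. Then $z=id\,\partial_k$ and

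$$
i\dot\phi=\Big[-\frac{J\cos\pi\gamma}{Fd}\cos(\tau+k)+\mathcal H\Big]\phi,\qquad
\mathcal H=-h\sigma_z+g\sigma_x,\qquad h=\beta\tau-\lambda\sin(\tau+k). \tag{3}
$$

From now on dots denote $\tau$ derivatives. The shift $k\to k+\pi$ reverses the sign of $\lambda$ in $\mathcal H$, so we take $\lambda\ge0$. In particular, the sign convention for the hopping phase is immaterial. Let $U(\tau,\tau')$ be the propagator of $\mathcal H$.

Where $h\neq0$, put $r=g/2h$ and $Q=1+ir\sigma_y$. Direct multiplication gives

$$
\mathcal HQ=-(h+gr)Q\sigma_z-gr^2\sigma_x. \tag{4}
$$

Let $\Phi=\beta\tau^2/2+\lambda\cos(\tau+k)+(\kappa/\pi)\ln|\tau|$. At large $|\tau|$, the quantities $\dot r$, $gr^2$ and $\dot\Phi-h-gr$ are all $O(\tau^{-2})$. Hence $Y=e^{-i\Phi\sigma_z}Q^{-1}U(\tau,0)$ obeys $\dot Y=O(\tau^{-2})Y$ and has invertible limits $Y_\pm$ at $\pm\infty$. With $S=Y_+Y_-^{-1}$, for $\tau\to+\infty$ and $\tau'\to-\infty$,

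$$
U(\tau,\tau')=e^{i\Phi(\tau)\sigma_z}\big[S(k)+O(\tau^{-1}+|\tau'|^{-1})\big]e^{-i\Phi(\tau')\sigma_z}. \tag{5}
$$

These estimates are uniform in every strip $|\mathrm{Im}\,k|\le\text{const}$, because $e^{\pm i\Phi}$ is bounded there. So $U$ is bounded in each strip, uniformly in both times, and $S$ is entire and $2\pi$-periodic. By Cauchy's formula the error estimates also hold for $k$ derivatives.

For complex $g$ with $|\mathrm{Im}\,g^2|<\beta/2$, we have $e^{\pm2i\Phi}=O(|\tau|^{1/2})$, and the same argument gives $\dot Y=O(|\tau|^{-3/2})Y$. Thus $S$ is also analytic in $g$ near the real axis.

For real $k$, $S\in SU(2)$. We write $S_{\uparrow\uparrow}=a(k)$, so that $S_{\downarrow\downarrow}=\overline{a(k)}$. Restoring the scalar term of Eq. (3), we find for $\sigma=\pm1$ and $\tau\to\pm\infty$

$$
\phi_\sigma=e^{i(J/Fd)\sin(k+\tau+\sigma\pi\gamma)}\big[\phi^{\pm}_\sigma(k)+O(1/\tau)\big],\qquad \phi^+=S\phi^-, \tag{6}
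$$

up to a $k$-independent phase for each spin. The choice $\phi^\pm_\sigma=e^{-ilk}$ is the Wannier-Stark state $|l,\sigma\rangle$ centered on site $l$. So $S$ scatters between the rungs of the two bare ladders.

## III. BLOCH OSCILLATION DYNAMICS

We first explain the out-of-phase motion. For a state with finite $\langle z^2\rangle$, let $z_\sigma$ be the expectation of $z$ times the projector on spin $\sigma$. Inserting $z=id\,\partial_k$ in Eq. (6) gives

$$
z_\sigma(t)=\text{const}-\frac JF\,\mathrm{Re}\big[C_\sigma e^{i(\omega_Bt+\sigma\pi\gamma)}\big]+O(1/t),\qquad
C_\sigma=\oint\frac{dk}{2\pi}|\phi_\sigma^+|^2e^{ik}. \tag{7}
$$

The evolution conserves $k$. If the packet is confined to $|k-k_0|\le\Delta<\pi/2$ and both spins end up populated, each $\arg C_\sigma$ lies within $\Delta$ of $k_0$. The two components therefore oscillate with phase lag $2\pi\gamma$, up to $2\Delta$, for every Raman coupling and force.

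We next determine where the atoms go. Add a complex constant $\zeta$ to $h$ and consider

$$
i\dot\psi_\uparrow=g\psi_\downarrow,\qquad i\dot\psi_\downarrow=2h\psi_\downarrow+g\psi_\uparrow,\qquad \psi(-T)=(1,0). \tag{8}
$$

Set $a^{(T)}(k,\zeta)=\psi_\uparrow(T)$, which equals $e^{-i\int_{-T}^Th}\,U_{\uparrow\uparrow}(T,-T)$. For real $\zeta$, shifting time by $\zeta/\beta$ removes $\zeta$ and replaces $k$ by $k-\zeta/\beta$. By Sec. II, for each complex $k$, $a^{(T)}$ is bounded uniformly in $T$ and real $\zeta$, and

$$
\lim_{T\to\infty}a^{(T)}(k,\zeta)=a(k-\zeta/\beta). \tag{9}
$$

In the expansion of Eq. (8) in powers of $g$, $\zeta$ enters only through $e^{-2i\zeta D}$, where $D\ge0$ is the time spent in spin $\downarrow$. So for each $T$, $a^{(T)}$ is bounded and analytic in $\mathrm{Im}\,\zeta\le0$, and equals the Poisson integral of its boundary values.

By dominated convergence, $a^{(T)}$ tends in this half-plane to a bounded analytic function with boundary values $a(k-\zeta/\beta)$. Since $a$ is entire, Eq. (9) holds for all $\mathrm{Im}\,\zeta\le0$, and $a$ is bounded in the upper half-plane. Being periodic, it is an entire function of $w=e^{ik}$:

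$$
a=\sum_{n\ge0}a_nw^n. \tag{10}
$$

Thus $|l,\uparrow\rangle$ goes to $|l-n,\uparrow\rangle$ with amplitude $a_n$, and $|l,\downarrow\rangle$ goes to $|l+n,\downarrow\rangle$ with amplitude $\bar a_n$. **Displacements in the opposite directions have exactly zero amplitude.** Physically, an atom that returns to its original spin has recoiled in a fixed direction in the meantime.

To estimate $a$, choose $\eta,y\ge0$ and take $\mathrm{Im}\,k=-\eta$ and $\zeta=-i\beta(y+\varepsilon\sinh\eta)$. Then $\mathrm{Im}\,h\le-\beta y$ for all real $\tau$, and Eq. (9) gives $a$ at the point $w=e^{i(k-\zeta/\beta)}$, where $|w|=e^{\eta-\varepsilon\sinh\eta-y}$. The norm of $\psi$ cannot increase, so $|a(w)|\le1$. Optimizing $\eta$ yields

$$
|a(w)|\le1\ \text{ for }|w|\le R,\qquad
R=\begin{cases}\varepsilon^{-1}\big(1+\sqrt{1-\varepsilon^2}\big)e^{-\sqrt{1-\varepsilon^2}}>1,&0<\varepsilon<1,\\ 1,&\varepsilon\ge1.\end{cases} \tag{11}
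$$

Now suppose $\beta y\ge2g$. The ratio $\rho=\psi_\downarrow/\psi_\uparrow$ satisfies

$$
i\dot\rho=2h\rho+g-g\rho^2,\qquad \ln a^{(T)}=-ig\int_{-T}^T\rho\,d\tau .
$$

Since $d|\rho|/d\tau\le-2\beta y|\rho|+g(1+|\rho|^2)$, the modulus $|\rho|$ never exceeds $g/\beta y$. Write $\rho=-r+\xi$. Then

$$
i\dot\xi=2h\xi-g(\rho-r)\xi+i\dot r-gr^2 .
$$

Because $g|\rho-r|\le\beta y$, we have $d|\xi|/d\tau\le-\beta y|\xi|+|\dot r|+g|r|^2$. Integration gives

$$
\beta y\int|\xi|\le|r(-T)|+\int\big(|\dot r|+g|r|^2\big). \tag{12}
$$

With $c=1+\varepsilon\cosh\eta$, we have $|\dot h|\le c\beta$ and $\int|h|^{-2}\le\beta^{-2}(\pi/y+2c/y^2)$. These inequalities control the right side of Eq. (12).

The leading term $ig\int r$ can be computed exactly. Shifting $\tau$ by $2\pi$ changes $h/\beta$ by $2\pi$. Summing symmetrically over periods therefore gives $ig\int r\to-\kappa G$, where

$$
G(w)=\int_0^{2\pi}\frac{d\tau}{2\pi}\,\frac{1+e^{-ih/\beta}}{1-e^{-ih/\beta}}
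=1+2\sum_{n\ge1}J_n(n\varepsilon)\,w^n . \tag{13}
$$

The second form follows from the geometric series and Bessel's integral. It is the Kapteyn series of Kepler's problem with eccentricity $\varepsilon$ [16]. The first form shows that $\mathrm{Re}\,G>0$ for $|w|<R$. Collecting terms,

$$
a(w)=e^{-\kappa G(w)+\mathcal E},\qquad
|\mathcal E|\le\frac{\kappa(c+\kappa/\pi)}{\pi\beta}\Big(\frac{\pi}{y^2}+\frac{2c}{y^3}\Big). \tag{14}
$$

Letting $y\to\infty$ gives the exact value $a_0=e^{-\kappa}$, which is the Brundobler-Elser amplitude. Keeping $y$ fixed shows that, in the weak-force limit, $a=e^{-\kappa G}+O(1/\beta)$ uniformly on compact subsets of $|w|<R$.

We also need to know that $a$ is not constant. Take $\eta=0$, fix $y>0$ and let $g\to0$. The bounds above give $\int|\rho|^2=O(g^2)$. Hence, uniformly in $T$ and $k$,

$$
a^{(T)}=1-g^2\iint_{\tau_1>\tau_2}e^{-2i\int_{\tau_2}^{\tau_1}h}\,d\tau_1d\tau_2+O(g^4).
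$$

Put $u=\tau_1-\tau_2$ and expand in Bessel sidebands, as in Ref. [17]. The $n$th Fourier coefficient of the double integral is

$$
\int_0^{2T}du\,e^{-2\beta yu}J_n\Big(4\lambda\sin\frac u2\Big)\frac{2\sin[(n-2\beta u)(T-u/2)]}{n-2\beta u}.
$$

For $n\ge1$, Dirichlet's theorem and the Riemann-Lebesgue lemma give the limit $(\pi/\beta)e^{-ny}J_n(4\lambda\sin(n/4\beta))$. Therefore

$$
a_n=-2\kappa J_n\Big(4\lambda\sin\frac{n}{4\beta}\Big)+O(g^4). \tag{15}
$$

Suppose $\lambda\ne0$ and $1/(4\pi\beta)$ is not an integer. Choose $n>4\lambda$ with $\sin(n/4\beta)\ne0$. Since $J_n(x)\neq0$ for $0<|x|\le n$, the analytic function $a_n(g)$ does not vanish identically. So $a$ is nonconstant for all $\Omega$ outside a discrete set.

## IV. SPIN CURRENT GENERATION

As in Ref. [8], we define the spin current by $J_S^z=d\langle\sigma_zz\rangle/dt$ [18]. In a static tilt its time average vanishes. Indeed, $H$ is conserved and $H+Fz$ is bounded, so displacements stay bounded.

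Consider instead the following cycle.

1. **Bright stroke.** The lattice is accelerated for $M$ Bloch periods, $-\pi M\le\tau\le\pi M$, with the Raman beams on.
2. **Dark stroke.** The force is reversed for an equal time, with the beams off.

The mean force and the mean lattice velocity are both zero. Over whole Bloch periods the hopping phases cancel, so the dark stroke can only add a spin phase $\chi$, set by the detuning. One cycle acts as

$$
V(k)=e^{i\chi\sigma_z}U(\pi M,-\pi M),\qquad A(k)\equiv V_{\uparrow\uparrow}=e^{i\chi}a^{(\pi M)}(k,0).
$$

We take a gas with finite $\langle z^2\rangle$ and a flat quasimomentum distribution, uncorrelated with its spin. Any incoherent mixture of site states with finite width is an example. All measurements are made during dark strokes.

After $N$ cycles,

$$
z(N)=z+d\sum_{l=0}^{N-1}V^{-l}(iV^{-1}V')V^l ,
$$

where the prime denotes $\partial_k$. Write $V=\exp(iE\,\mathbf n\cdot\boldsymbol\sigma)$. As usual for quantum walks [19], the sum divided by $N$ converges boundedly to $v=-E'\,\mathbf n\cdot\boldsymbol\sigma$ wherever $V\ne\pm1$. By analyticity this excludes only finitely many $k$, unless $V\equiv\pm1$ and nothing moves.

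With $A=A_1+iA_2$ we have $A_1=\cos E$ and $A_2=n_z\sin E$. Hence $v_{\uparrow\uparrow}=-v_{\downarrow\downarrow}=-W[A]$, where

$$
W[A]=-\frac{A_2A_1'}{1-A_1^2},\qquad \nu_M=\oint\frac{dk}{2\pi}W[A]. \tag{16}
$$

Atoms prepared in $\uparrow$ drift by $-\nu_Md$ per cycle, and atoms prepared in $\downarrow$ by $+\nu_Md$.

For an unpolarized gas $\langle z\rangle$ is the same after every cycle, because $\mathrm{tr}\,V^{-1}V'=0$. Since $v$ commutes with $V$, we also have $\mathrm{tr}[\sigma_z(N)v]=\mathrm{tr}[\sigma_zv]$. The gas therefore carries the pure spin current

$$
\bar J_S^z=\lim_{N\to\infty}\frac{\langle\sigma_zz\rangle_N}{2NMT_B}=-\frac{\nu_Md}{2MT_B}. \tag{17}
$$

The denominator in Eq. (16) is harmless. Taylor's theorem, applied to the nonnegative functions $1\pm A_1$, gives $A_1'^2\le2\|A''\|_\infty(1-|A_1|)$. As $A_2^2\le1-A_1^2$,

$$
|W[A]|\le\frac{|A_1'|}{\sqrt{1-A_1^2}}\le\sqrt{2\|A''\|_\infty}. \tag{18}
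$$

Now let $M\to\infty$. By Eq. (5), $A\to e^{i\chi}a$ together with two derivatives. The real part of the limit is analytic and has mean $e^{-\kappa}\cos\chi$, so it equals $\pm1$ at only finitely many points. Equation (18) and dominated convergence give $\nu_M\to\nu=\oint W[e^{i\chi}a]\,dk/2\pi$. The same argument applies if $\chi$ converges along with $M$, so the convergence is uniform in $\chi$.

The one-way property now fixes the sign. The exterior derivative of $-A_2\,dA_1/(1-A_1^2)$ is $dA_1\wedge dA_2/(1-A_1^2)$. By Eq. (10), $e^{i\chi}a$ is holomorphic in the unit disc, with Jacobian $|da/dw|^2\ge0$. Apply Green's theorem to $be^{i\chi}a$ with $b<1$, and let $b\to1$. The boundary term converges by Eq. (18), and the area term converges monotonically. We obtain

$$
\boxed{\ \nu=\frac1{2\pi}\iint_{|w|<1}\frac{|da/dw|^2\,d^2w}{1-[\mathrm{Re}\,e^{i\chi}a(w)]^2}\ \ge\ \frac12\sum_{n\ge1}n|a_n|^2\ \ge0.\ } \tag{19}
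$$

**Equation (19) holds for all $J$, $\gamma$, $F$, $\Omega$, $\chi$ and $\beta>0$, so the long-stroke current never reverses.** It vanishes only if $a$ is constant. By Eq. (15), this can happen only at isolated values of $\Omega$ when $J\sin\pi\gamma\ne0$ and $1/(4\pi\beta)$ is not an integer. Whenever $a$ is nonconstant, $\nu_M>0$ for all sufficiently large $M$ and every $\chi$.

It does not matter which stroke is lit. Running the sweep backwards replaces $U$ by its transpose and leaves $A$ unchanged. Without a chirp, the direction is set by the Raman recoil alone.

The size of the current depends on $\varepsilon$. For $0<\varepsilon<1$, Eq. (11) and the Schwarz-Pick lemma give $|da/dw|\le R(1-|a|^2)/(R^2-|w|^2)$. Inserting this in Eq. (19),

$$
\nu\le\frac1{2(R^2-1)}\qquad\text{for all }F,\ \Omega,\ \chi. \tag{20}
$$

In this range Eq. (14) holds on a disc larger than the unit disc. The weak-force value of $\nu$ is therefore Eq. (19) evaluated with $a=e^{-\kappa G}$, with error $O(1/\beta)$. This value is strictly positive, since $J_1(\varepsilon)\ne0$. To leading order in $\varepsilon$ it is $\kappa^2\varepsilon^2/[2(e^{2\kappa}-\cos^2\chi)]$.

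For $\varepsilon>1$ the transport is much larger, and the strokes need not be long. Fix any integer $M>\varepsilon/\pi$ and write $h=\beta f$, with $f=\tau-\varepsilon\sin(\tau+k)$. For all but at most two values of $k$, the zeros $\tau_1<\dots<\tau_\mu$ of $f$ are simple. They all lie inside the stroke. Let $p_j=\exp(-2\kappa/|\dot f(\tau_j)|)$ be the LZ survival probability at the $j$th crossing. We claim that, in the weak-force limit,

$$
\boxed{\ \frac{\nu_M}{\beta}\to0\quad(\varepsilon\le1),\qquad
\liminf\frac{\nu_M}{\beta}\ge\Gamma>0\quad(\varepsilon>1),\ } \tag{21}
$$

where

$$
\Gamma=\oint\frac{dk}{2\pi}\,(\tau_\mu-\tau_1)(1-p_1)(1-p_\mu)\prod_{1<j<\mu}p_j .
$$

For $\varepsilon>1$ we have $\mu\ge3$ on an interval around $k=0$, so $\Gamma$ is positive.

To prove Eq. (21), examine $A(k+x/\beta)$ as a function of real $x$. The shift adds $-x\varepsilon\cos(\tau+k)+O(1/\beta)$ to $h$. The stroke is finite, so every $x$ derivative of $A$ is bounded uniformly in $x$, $k$ and $\beta\geq1$. By Eq. (18), $W$, computed with $x$ derivatives, is uniformly bounded too.

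We use the standard splitting into separate crossings [20]. Surround each zero by a window $|\tau-\tau_j|<L/\sqrt\beta$.

- Inside a window, rescale time by $\sqrt\beta$. The evolution converges to the LZ evolution on $[-L,L]$, independently of $x$. Its survival probability tends to $p_j$ as $L\to\infty$.
- Outside the windows, $r$, $\int|\dot r|$ and $\int gr^2$ are $O(1/L)$. By Eq. (4), the evolution is diagonal up to $O(1/L)$, and $x$ affects only its phases.

A stay in spin $\downarrow$ from $\tau_i$ to $\tau_j$ gains the relative phase $2x\varepsilon[\sin(\tau+k)]_{\tau_i}^{\tau_j}=2x(\tau_j-\tau_i)$. The reference phase of spin $\uparrow$ is independent of $x$, because the stroke lasts whole periods.

Let $\beta\to\infty$ and then $L\to\infty$. Every sequence $\beta\to\infty$ has a subsequence along which the $x$-independent phases converge. Along it, locally uniformly and with derivatives,

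$$
A(k+x/\beta)\to P(x)=\sum_Dc_De^{2iDx}. \tag{22}
$$

Here $D\ge0$ runs over the total times spent in $\downarrow$ by the finitely many histories of flips. The two extreme values of $D$ each come from a single history. Hence $|c_0|^2=\prod_jp_j<1$ and, for $\mu\ge3$,

$$
|c_{\tau_\mu-\tau_1}|^2=(1-p_1)(1-p_\mu)\prod_{1<j<\mu}p_j .
$$

The function $P$ is bounded by 1 in the upper half-plane and tends exponentially to $c_0$ as $\mathrm{Im}\,x\to\infty$. Apply Green's theorem, as before, on the half-strip $0<\mathrm{Re}\,x<\ell$, $\mathrm{Im}\,x>0$. On the vertical sides the integrand is at most $|P'|/\sqrt{1-|P|^2}$. Harnack's inequality gives $1-|P|\ge\text{const}\cdot\min(\mathrm{Im}\,x,1)$, so these sides contribute $O(1)$. Therefore

$$
\int_0^\ell W[P]\,dx\ge\iint|P'|^2\,d^2x-O(1)=\ell\sum_DD|c_D|^2-O(1). \tag{23}
$$

The $O(1)$ terms depend on $k$, but not on $\ell$ or on the subsequence. Finally, periodicity in $k$ gives the exact identity

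$$
\frac{\nu_M}{\beta}=\oint\frac{dk}{2\pi}\,\frac1\ell\int_0^\ell W[A(k+x/\beta)]\,dx .
$$

The integrand is bounded. Along the subsequences it tends to $W[P]$ for almost every $x$, since $\mathrm{Re}\,P=\pm1$ only at isolated points. Use Fatou's lemma, first for $\beta\to\infty$ and then for $\ell\to\infty$, and keep only the largest $D$ in Eq. (23). This gives the lower bound in Eq. (21).

For $\varepsilon\le1$ there is a single crossing, so $P$ is constant and $W[P]=0$. Dominated convergence then gives $\nu_M/\beta\to0$, which completes the proof.

In physical units, Eqs. (17) and (21) give, for $\varepsilon>1$ and every $\chi$,

$$
\liminf_{F\to0}\big(-\bar J_S^z\big)\ge\frac{\Gamma}{4\pi M\varepsilon}\,\frac{Jd\,|\sin\pi\gamma|}{\hbar}. \tag{24}
$$

So a force that is arbitrarily weak and zero on average sustains a spin current proportional to the band velocity. For $\varepsilon\le1$ the current vanishes in the same limit.

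Without a chirp, $\varepsilon=\pi J|\sin\pi\gamma|/(2\gamma E_r)$, where $E_r=\hbar^2k_l^2/2m$. The values $\gamma=0.2$ and $E_r=8.55J$ of Ref. [8] give $\varepsilon\approx0.54$. A chirp cancelling more than about half of the Doppler sweep, but not all of it, would take that system across the threshold.

## V. SUMMARY AND OUTLOOK

Our results concern noninteracting atoms in the lowest band, and this truncation needs care with SO coupling [21]. The largest detuning reached in a stroke, $2\pi M\beta Fd$, must stay well below the band gap. Without a chirp it equals $4M\gamma E_r$, so long strokes require small $\gamma$. For $1<\varepsilon<\pi$ one may take $M=1$, and the detuning is then at most $2\pi J$.

The sign of the current is proved for long strokes, and for finite strokes at weak force when $\varepsilon>1$. It is not proved for arbitrary short strokes. We have also not excluded that $\nu$ touches zero at exceptional parameter values.

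In summary, the out-of-phase motion found in Ref. [8] has the late-time lag $2\pi\gamma$, and it comes with one-way transitions along each WSL. Repeating the sweep turns these transitions into a constant pure spin current. Its direction is fixed by the area formula (19), and it survives the weak-force limit precisely when $\varepsilon>1$. The area argument uses the fact that there are exactly two ladders. Whether the direction remains protected for higher spin or with collisions is an open question.
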